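\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\AT}{\mathcal{A}\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Orbit Equivalence of Tilings]{Orbit Equivalence of Tilings with Infinite Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The punctured hull of a planar tiling with infinite rotational symmetry is the product of a Cantor set and a circle. Translational equivalence on this space is classified up to topological orbit equivalence, for all minimal aperiodic hulls of finite local complexity. Two such relations are orbit equivalent exactly when a homeomorphism matches their invariant measures and, for each $n\geq2$, the hulls contain equally many congruence classes of tilings with symmetry group of order $n$. The proof extends the Giordano--Putnam--Skau theorem to compact group extensions. For the Pinwheel Tiling, translational equivalence is orbit equivalent to the supertile relation with six circles folded, and it is not generated by any homeomorphism.
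\end{abstract}

\maketitle

\section*{INTRODUCTION}

A tiling of the plane determines a compact space of tilings on which $\R^2$ acts by translation. The orbits, cut down to a transversal, form an \'etale equivalence relation, and the relation determines a $C^\ast$-algebra. One reason for building the algebra is the hope that its invariants will classify the dynamics. The model is the theorem of Giordano, Putnam and Skau \cite{GPS1}: two minimal homeomorphisms of a Cantor set are orbit equivalent exactly when some homeomorphism carries the invariant measures of one, that is, the traces of its algebra, onto those of the other.

The $C^\ast$-algebras of tilings go back to Bellissard \cite{Bel} and Kellendonk \cite{Kel}. When the tiles occur in finitely many orientations the transversal is a Cantor set, and the orbit structure is understood through the theorem of Giordano, Matui, Putnam and Skau on $\Z^d$-actions \cite{GMPS}; see also \cite{AGL}. Whittaker \cite{Whi} extended Kellendonk's construction to tilings with infinite rotational symmetry, such as the Conway--Radin Pinwheel Tiling \cite{Rad}. Here the transversal is the product of a Cantor set and a circle. He found an $\AT$-subalgebra built from the supertiles, and asked how exactly it is related to the whole algebra. Orbit equivalence behaves quite differently once the space has connected pieces: for minimal homeomorphisms of a connected compact space it reduces to conjugacy up to time reversal. On the product of a Cantor set and a circle, Lin and Matui \cite{LM} studied crossed products and approximate conjugacy, and Fieldsteel \cite{Fie} proved an orbit equivalence theorem for compact group extensions in the measurable category. We know of no classification up to topological orbit equivalence on these spaces.

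In the present article such a classification is obtained for all minimal aperiodic planar hulls with infinite rotational symmetry and finite local complexity. No substitution is needed, and there may be many invariant measures. Let $s_n$ be the number of tilings in the hull, up to rigid motion, whose symmetry group has order $n$. Theorem \ref{main} states that \emph{two tiling relations are orbit equivalent if and only if a homeomorphism matches their invariant measures and they have the same numbers $s_2,s_3,\ldots$}. A tiling relation is generated by a single homeomorphism if and only if all these numbers vanish. For substitution tilings the complete invariant is the group of patch frequencies together with a finite list of integers; the angles through which the tiles turn play no further part. We also extend the theorems of \cite{GPS1,GMPS} to skew products with an arbitrary compact metrizable group as fibre (Theorems \ref{AFclass} and \ref{higher}).

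We begin with the definitions. Section \ref{absorb} develops an absorption theorem for group extensions of AF relations. Its plan, which is to split a relation, insert infinitely many replicas and shift them, is that of \cite{GPS2} and of Matui \cite{Mat}. The use of closed sets meeting each orbit at most once follows Melleray and Robert \cite{MR}. What we add is control of the fibre coordinate and the removal of the \'etale hypothesis from the closed set.

Section \ref{measures} classifies these extensions by their invariant measures. The argument is a back-and-forth construction in the tradition of Krieger \cite{Kri} and Glasner and Weiss \cite{GW}. In Section \ref{tilings} a tiling relation is shown to be such an extension with some circles folded. The construction of partitions with eventually disjoint boundaries is adapted from Gao and Jackson \cite{GJ} and from \cite{CJMST}, and a further argument deals with centres of symmetry.

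The final section treats substitutions and the Pinwheel Tiling, and answers Whittaker's question for the equivalence relations underlying the algebras. An orbit equivalence need not respect \'etale topologies, so no isomorphism of $C^\ast$-algebras is asserted. We close with some open questions.

\section{THE EQUIVALENCE RELATION OF A TILING}\label{defs}

We use the setting of \cite{Whi}. Let $\Gamma$ be the group of orientation preserving isometries of $\R^2$; congruence always refers to $\Gamma$. Each tile is congruent to one of finitely many polygonal proto-tiles. It carries an interior point, its puncture, and the punctured tile has no nontrivial symmetry in $\Gamma$. The distance between two tiles is the distance between their punctures. Our running assumptions on a hull $\Omega$ are:
\begin{itemize}
\item $\Omega$ is closed, is $\Gamma$-invariant, and has finitely many patches of each radius up to congruence;
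\item no tiling in $\Omega$ is fixed by a nonzero translation;
\item the translation action on $\Omega$ is minimal.
\end{itemize}

The punctured hull $\Omega_{punc}$ consists of the tilings with a puncture at the origin, and $R_{punc}$ is translational equivalence on it. By \cite[Section 2]{Whi}, $\Omega_{punc}=X\times\T$, where $\T=\R/2\pi\Z$ and $X$ is the Cantor set of congruence classes of tilings with one marked tile. The \emph{type} of a tile $t$ in a tiling $T$ is the point of $X$ obtained by marking $t$, and $\angle t\in\T$ is its angle relative to the proto-tile. Sending $t$ to its type and angle identifies the tiles of $T$ with one class of $R_{punc}$.

Let $\Sym(T)$ be the stabilizer of $T$ in $\Gamma$. The commutator of two nontrivial rotations with different centres is a nonzero translation. Hence $\Sym(T)$ consists of rotations about one centre. It acts freely on the tiles containing the centre, so it is cyclic, of order at most a constant $m_0$ depending only on $\Omega$.

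\begin{definition}
For $n\geq2$, let $s_n(\Omega)$ be the cardinality of the set of congruence classes of tilings $T\in\Omega$ with $|\Sym(T)|=n$.
\end{definition}

\begin{definition}
An \emph{orbit equivalence} between two equivalence relations on compact spaces is a homeomorphism carrying one relation onto the other. We write $M(R)$ for the set of Borel probability measures preserved by every partial Borel injection whose graph lies in $R$.
\end{definition}

The measures in $M(R_{punc})$ correspond to the tracial states of $C^\ast(R_{punc})$ \cite{Ren}.

\begin{lemma}\label{necessary}
An orbit equivalence from $R_{punc}$ to $R'_{punc}$ carries $M(R_{punc})$ onto $M(R'_{punc})$. If one exists, then $s_n(\Omega)=s_n(\Omega')$ for all $n\geq2$.
\end{lemma}

\begin{proof}
The first claim follows from the definition. The circles $\{x\}\times\T$ are the connected components, so they are sent to circles. Two circles meet a common class exactly when their tilings are congruent. Two tiles of $T$ have the same type exactly when they differ by an element of $\Sym(T)$. Thus the class of $T$ has $|\Sym(T)|$ points on each circle it meets, and $s_n$ can be read from the relation.
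\end{proof}

Much of our work applies to other fibres. Let $G$ be a compact metrizable group with a bi-invariant metric, and let $X$ be a totally disconnected compact metric space. Give $Z=X\times G$ the maximum metric $d$, of diameter less than $1$, and let $G$ act on the right. For $A\subset X$ put $\wt A=A\times G$. An equivariant map has the form $h(x,g)=(\bar h(x),a(x)g)$. We call $a$ its \emph{angle}. Such a map is isometric on each fibre.

A \emph{$G$-relation} is a $G$-invariant equivalence relation $R$ on $Z$ with countable classes. Its image in $X\times X$ is denoted by $\bar R$, and its restriction to $\wt A$ by $R|A$. We write $R\vee Q$ for the relation generated by $R$ and $Q$, and $R\cong R'$ if there is an equivariant orbit equivalence. If $\bar R$ is an \'etale equivalence relation and $c:\bar R\to G$ is a continuous cocycle, then $(y,g)\sim(x,c(x,y)g)$ defines a $G$-relation, the \emph{skew product}. The relation $R_{punc}$ is a $\T$-relation, but it is not a skew product when symmetric tilings exist.

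\section{AN ABSORPTION THEOREM}\label{absorb}

From now on $X$ is a Cantor set.

\begin{definition}
A \emph{castle} $K$ is a finite partition of $X$ into clopen \emph{levels}, grouped into \emph{towers}, with one equivariant homeomorphism $\wt U\to\wt V$ for each ordered pair of levels in a tower. These \emph{tower maps} must be closed under composition. Their graphs form a $G$-relation, also denoted by $K$. One level of each tower is called its base. A castle $L$ \emph{refines} $K$ if its partition is finer and the tower maps of $K$ restrict to tower maps of $L$.

A \emph{$G$-AF relation} is the union $S=\bigcup_nS_n$ of a refining sequence of castles, with $S_0$ the diagonal. Equivalently, it is a skew product over an AF relation. It is \emph{minimal} if each class is dense in $Z$.
\end{definition}

A \emph{bisection} of $S$ is an equivariant homeomorphism between clopen sets which is locally a tower map of some $S_n$. A \emph{castle of $S$} is a castle whose tower maps are bisections. By cutting the towers of $S_n$, for large $n$, we can refine any castle of $S$. An equivariant homeomorphism \emph{commutes with $K$} if it preserves every level and commutes with the tower maps. It then commutes with every castle that $K$ refines.

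Let $S$ be a minimal $G$-AF relation, with cocycle $c$. We use three facts repeatedly.
\begin{itemize}
\item[(F1)] A nonempty open subset of $Z$ meets every $S_n$-class once $n$ is large. This follows from compactness. In particular, invariant measures have full support.
\item[(F2)] If a continuous real function has positive integral for every $\nu\in M(S)$, then it has positive sum over every $S_n$-class once $n$ is large. Indeed, weak limits of uniform measures on $S_n$-classes, with $n\to\infty$, lie in $M(S)$.
\item[(F3)] Suppose a combinatorial choice can be made on each $\bar S_n$-class, subject to open conditions. Then it can be made locally constant, since a choice remains valid on nearby classes and the bases are compact and totally disconnected.
\end{itemize}

Put $\|A\|=\sup\{\nu(\wt A):\nu\in M(S)\}$. A closed set $Y\subset X$ is \emph{thin} if $\|Y\|=0$. By Dini's theorem it then has clopen neighbourhoods $W$ with $\|W\|$ arbitrarily small. A closed set is \emph{sparse} if it meets each $\bar S$-class at most once. Sparse sets are thin, because the sizes of the $S_n$-classes tend uniformly to infinity.

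\begin{lemma}\label{move}
Given a nonempty open set $O\subset X$ and $\ep>0$, there is $\delta>0$ with the following property. If $W$ is clopen, $\|W\|<\delta$, and $a:W\to G$ is continuous, then there is a bisection from $\wt W$ into $\wt O$ with angle within $\ep$ of $a$.
\end{lemma}

\begin{proof}
By (F1) and $G$-invariance, there is $m$ such that every $S_m$-class meets $O\times B(g,\ep)$ for every $g\in G$. Let $1/\delta$ be the largest size of an $S_m$-class. By (F2), for large $n$ each $\bar S_n$-class contains more $\bar S_m$-classes than points of $W$. Assign distinct $\bar S_m$-classes to these points. The class assigned to $x$ contains some $y\in O$ with $d(c(y,x),a(x))<\ep$. Send $x$ to $y$ and apply (F3).
\end{proof}

\begin{lemma}\label{swap}
Let $Y$ be sparse and let $f:\wt Y\to Z$ be continuous and equivariant. Let $K$ be a castle of $S$ such that $y$ and $f(y)$ always lie over the same level. For every $\ep>0$ there is an involutive bisection $\beta:Z\to Z$, commuting with $K$, such that
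\begin{enumerate}
\item $d(\beta y,fy)<\ep$ for $y\in\wt Y$;
\item every pair of distinct points exchanged by $\beta$ is within $\ep$ of a pair $\{\tau y,\tau fy\}$, with $y\in\wt Y$ and $\tau$ a tower map of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y$ is sparse, we may transport $Y$ and $f$ to the bases of $K$. Cut $Y$ into small clopen pieces $Y_i$ on which $\bar f$ and the angle of $f$ are nearly constant. As $Y$ is nowhere dense, there are disjoint nonempty clopen sets $O_i$ which miss $Y$, with $O_i$ close to $\bar f(Y_i)$ and in the same base. Choose small disjoint clopen neighbourhoods $W_i$ of $Y_i$ which miss every $O_j$. Lemma \ref{move} gives bisections from $\wt W_i$ into $\wt O_i$ with nearly the angle of $f$. Let $\beta$ exchange their domains and ranges, and copy it to the other levels by the tower maps. These maps are uniformly continuous, so sufficiently fine choices give (i) and (ii).
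\end{proof}

\begin{proposition}\label{extend}
If $Y$ and $Y'$ are sparse, every equivariant homeomorphism $f:\wt Y\to\wt{Y'}$ extends to an equivariant automorphism of $S$.
\end{proposition}

\begin{proof}
Consider pairs $(h,K)$, where $h:Z\to Z$ is a bisection and $K$ is a castle of $S$, such that $y$ and $y^\ast=h^{-1}f(y)$ lie over the same level for all $y\in\wt Y$. The identity and the castle with one level form such a pair. Define two errors
\[ a=\sup d(\tau y,\tau y^\ast),\qquad b=\sup d(h\tau y,h\tau y^\ast), \]
where $y\in\wt Y$ and $\tau$ runs over the tower maps defined at $y$.

Given $n$, put $\eta=2^{-n}$ and choose a castle $L$ of $S$ which refines $K$ and contains $S_n$. Apply Lemma \ref{swap} to $K$ and the map $y^\ast\mapsto y$, and set $h^+=h\beta$. The point $(h^+)^{-1}f(y)=\beta y^\ast$ is as close to $y$ as we wish. Hence, for small $\ep$, $(h^+,L)$ is again a pair, and
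\[ d((h^+)^{-1},h^{-1})\leq a+\eta,\qquad d(h^+,h)\leq b+\eta. \]
Its errors satisfy $a^+\leq\eta$ and $b^+\leq2d(h^+,h)+\eta\leq2b+3\eta$. Also $h^+\tau(h^+)^{-1}=h\tau h^{-1}$ for the tower maps $\tau$ of $K$.

Replacing $(f,h,K)$ by $(f^{-1},h^{-1},h(K))$ exchanges the two errors. So we may perform this step on alternate sides, obtaining pairs $(h_n,K_n)$ whose errors are at most $7\cdot2^{-n}$ for $n\geq2$. Both $h_n$ and $h_n^{-1}$ converge uniformly, and the limit $h$ is an equivariant homeomorphism extending $f$. Finally $h(K_n)=h_n(K_n)$ and $\bigcup K_n=\bigcup h_n(K_n)=S$.
\end{proof}

The next result splits the classes which pass through a thin set.

\begin{proposition}\label{split}
If $Y$ is thin, there is a minimal $G$-AF relation $S'\subset S$ such that $Y$ is sparse for $S'$ and $S=S'\vee(S|Y)$.
\end{proposition}

\begin{proof}
By (F2), after passing to a subsequence of the $S_n$, we can choose clopen sets $U_n$ decreasing to $Y$ such that each $\bar S_n$-class $C$ contains at least $2|C\cap U_n|$ classes of $\bar S_{n-1}$.

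Define $\rho_n:X\to X$ as follows. It fixes $U_n$. Call the classes of $\bar S_0,\ldots,\bar S_n$ blocks. The complement of $U_n$ is partitioned into maximal blocks missing $U_n$, and $\rho_n$ collapses each such block $D$ to a point. If $D$ is an $\bar S_n$-class, the point is chosen in $D$. Otherwise it is a point of $U_n$ in the smallest block properly containing $D$. Our count allows us to make every point of $U_n$ the image of a whole $\bar S_{n-1}$-class. Make the choices locally constant.

Put $\sigma_n=\rho_n\circ\cdots\circ\rho_1$. The fibres of the $\sigma_n$ define increasing compact open subrelations of the $\bar S_n$. Let $S'$ be the skew product over their union. Each $\sigma_n$ fixes $Y$ pointwise, so $Y$ is sparse for $S'$.

Let $D$ be an $\bar S_m$-class. If $n\leq m$, then $\rho_n(D)\subset D$. If $n>m$, then either $D$ meets $U_n$ and $\rho_n(D)\subset D\cap U_n$, or $D$ misses $U_n$ and $\rho_n(D)$ is a point. So $\sigma_n(D)$ is eventually a point if $D$ misses $Y$, and is eventually contained in $D\cap Y$ otherwise. Thus an $S$-class missing $\wt Y$ is an $S'$-class, and every other point is $S'$-equivalent to a point of $\wt Y$. This gives $S=S'\vee(S|Y)$. The $S'$-class of a point of $\wt Y$ contains an $S_{n-1}$-class for every $n$, so $S'$ is minimal by (F1).
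\end{proof}

We now describe the relations which can be absorbed.

\begin{definition}
Let $Y$ be a totally disconnected compact metric space. A $G$-relation $Q$ on $\wt Y$ is \emph{coded} if there are locally constant maps $u_n$ from $Y$ onto finite sets $A_n$, jointly separating points, and continuous maps $b_n:Y\to G$, with $b_0=1$, such that:
\begin{enumerate}
\item $b_{n-1}b_n^{-1}$ varies by at most $2^{-n}$ on each fibre of $u_n$;
\item $(y,y')\in\bar Q$ if and only if $u_n(y)=u_n(y')$ for all large $n$;
\item for such $y,y'$, the points $(y,g)$ and $(y',g')$ are equivalent if and only if $b_n(y)g=b_n(y')g'$ for all large $n$.
\end{enumerate}
\end{definition}

The restriction of a coded relation to a closed set is coded.

\begin{lemma}\label{criterion}
Let $Q$ be a skew product over an \'etale relation $\bar Q$. Suppose there are maps $f_n:Y\to Y$ such that $y\mapsto(f_ny,y)$ is continuous into $\bar Q$, and $f_ny=f_ny'$ for all large $n$ whenever $(y,y')\in\bar Q$. Then $Q$ is coded. In particular, $G$-AF relations are coded.
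\end{lemma}

\begin{proof}
Put $f_0=\id$ and $b_n(y)=c(f_ny,y)$. Partition the compact set of pairs $(f_{n-1}y,f_ny)$ into finitely many relatively clopen pieces, each the graph of a partial homeomorphism. Let $u_n(y)$ be the piece containing $(f_{n-1}y,f_ny)$. Choose the pieces so small that $c$ varies by at most $2^{-n}$ on each. There are finitely many compositions of earlier pieces, each uniformly continuous. So we may also arrange that, for every $N<n$, the symbols $u_{N+1}(y),\ldots,u_n(y)$ determine $f_Ny$ to within $1/n$. If the symbols of $y$ and $y'$ agree beyond $N$, it follows that $f_ny=f_ny'$ for all $n\geq N$. All the requirements follow. For a $G$-AF relation, let $f_n$ be the projection onto the bases of $S_n$.
\end{proof}

\begin{lemma}\label{embed}
If $Q$ is coded, then $Q\cong S|Y'$ for some thin set $Y'\subset X$.
\end{lemma}

\begin{proof}
For $a\in A_n$, let $\gamma_n(a)$ be a value of $b_{n-1}b_n^{-1}$ on $u_n^{-1}(a)$. Put $B_0=X$. By Lemma \ref{move} we can successively choose nonempty clopen sets $B_n$ and bisections $\tau_{n,a}$ from $\wt B_n$ into $\wt B_{n-1}$, for $a\in A_n$, with disjoint ranges and with angles within $2^{-n}$ of $\gamma_n(a)$. For a word $w=a_1\cdots a_n$ put $\tau_w=\tau_{1,a_1}\cdots\tau_{n,a_n}$. Before continuing, shrink $B_n$ until
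\begin{itemize}
\item each $\bar\tau_wB_n$ has diameter less than $2^{-n}$, and $\|\bigcup_w\bar\tau_wB_n\|<2^{-n}$;
\item $(\bar\tau_wx,\bar\tau_{w'}x')\in\bar S_n$ implies $x=x'$, for $x,x'\in B_n$.
\end{itemize}
The second condition holds when $B_n$ lies in one level of a sufficiently large castle.

Write $w_n(y)=u_1(y)\cdots u_n(y)$, and let $\bar\iota(y)$ be the point of $\bigcap_n\bar\tau_{w_n(y)}B_n$. Then $\bar\iota$ is a homeomorphism onto a thin set $Y'$. The point $x_n(y)=\bar\tau_{w_n(y)}^{-1}\bar\iota(y)$ determines, and is determined by, the symbols $u_l(y)$ with $l>n$. Set
\[ \iota_n(y,g)=\tau_{w_n(y)}\bigl(x_n(y),b_n(y)g\bigr). \]
These points all lie over $\bar\iota(y)$. Since equivariant maps are isometric on fibres, $d(\iota_n,\iota_{n-1})\leq2^{1-n}$. The limit is an equivariant homeomorphism $\iota:\wt Y\to\wt{Y'}$.

If $(y,g)$ and $(y',g')$ are $Q$-equivalent, there is $N$ such that
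\[ \tau_{w_N(y)}^{-1}\iota_n(y,g)=\tau_{w_N(y')}^{-1}\iota_n(y',g')\qquad(n\geq N). \]
In the limit, their images are $S$-equivalent. Conversely, if $(\bar\iota y,\bar\iota y')\in\bar S_N$, then $x_N(y)=x_N(y')$, so $(y,y')\in\bar Q$. An $S$-class meets each fibre at most once, so $\iota(Q)=S|Y'$.
\end{proof}

\begin{definition}
A minimal $G$-AF relation $S$ is a \emph{core} of a $G$-relation $R\supset S$ if $R=S\vee(R|Y)$ for some $S$-thin set $Y$.
\end{definition}

In this case $R$ and $S$ agree outside the $S$-saturation of $\wt Y$, which is $R$-invariant and null for $M(S)$. Hence $M(R)=M(S)$.

\begin{theorem}\label{absorption}
Let $S$ be a minimal $G$-AF relation.
\begin{enumerate}
\item If $Y$ is sparse and $Q$ is a coded relation on $\wt Y$, then $S\vee Q\cong S$.
\item If $S$ is a core of a coded relation $R$, then $R\cong S$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $\widehat Y=Y\times\{0,1,2,\ldots,\infty\}$, and let $Q_j$ be the copy of $Q$ over $Y\times\{j\}$. Consider the relation which is equality over $Y\times\{0\}$ and is $Q_j$ over the other copies. It is coded. For $j\geq1$ use the symbol $(u_n(y),\min(j,n))$ and the same $b_n$. For $j=0$ use the symbol $(w_n(y),0)$ and $b_n=1$. By Lemma \ref{embed} we may identify this relation with the restriction of $S$ to a thin set $\widehat Y\subset X$.

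The copy $Y\times\{0\}$ is sparse, so $S\vee Q\cong S\vee Q_0$ by Proposition \ref{extend}. Proposition \ref{split} gives a minimal $G$-AF relation $S'$, for which $\widehat Y$ is sparse, with
\[ S\vee Q_0=S'\vee\bigvee_{0\leq j\leq\infty}Q_j,\qquad S=S'\vee\bigvee_{1\leq j\leq\infty}Q_j. \]
By Proposition \ref{extend}, the shift $j\mapsto j+1$ extends to an automorphism of $S'$. This automorphism carries the first relation onto the second.

For (ii), split $S$ along the thin set $Y$ in the definition of a core. Then $R=S'\vee(R|Y)$ and $S=S'\vee(S|Y)$. By (i), both are isomorphic to $S'$.
\end{proof}

\begin{proposition}\label{Zaction}
If $G$ is connected, every minimal $G$-AF relation is the orbit relation of an equivariant homeomorphism.
\end{proposition}

\begin{proof}
Fix $p,q\in X$ in different classes. Passing to a subsequence, we order the $\bar S_n$-classes linearly and locally constantly, each by concatenating its $\bar S_{n-1}$-classes, so that:
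\begin{itemize}
\item $p$ is first in its class and $q$ is last in its class;
\item first points are within $2^{-n}$ of $p$, and last points are within $2^{-n}$ of $q$;
\item the first and last points of an $S_n$-class have $G$-coordinates within $2^{-n}$.
\end{itemize}
Suppose this is done for $n$. The first points form a neighbourhood of $p$ and the last points a neighbourhood of $q$. By (F1), if $S_{n+1}$ is large, each of its classes contains a first point and a last point, in different $S_n$-classes, which meet the requirements for $n+1$. Here at most one of the two is prescribed. We may also suppose that the open balls of radius $2^{-n-1}$ about the $G$-coordinates of the first points in the class cover $G$.

Join two $S_n$-classes in the class when their first points have $G$-coordinates within $2^{-n}$. This graph is connected, because $G$ is. The vertices of a finite connected graph can be listed, from any vertex to any other, with consecutive terms at distance at most $3$ \cite{Sek}. Concatenate in such an order. Each new passage from a point to its successor changes the $G$-coordinate by at most $4\cdot2^{-n}$.

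The successor map therefore extends to an equivariant homeomorphism by $(q,g)\mapsto(p,g)$. Its orbit relation is generated by $S$ and a coded relation over the sparse set $\{p,q\}$. By Theorem \ref{absorption} it is isomorphic to $S$.
\end{proof}

\section{CLASSIFICATION BY INVARIANT MEASURES}\label{measures}

We aim to show that two minimal $G$-AF relations with the same invariant measures acquire a common core after a change of coordinates. The following lemma is one step of the construction.

\begin{lemma}\label{step}
Let $S$ and $S'$ be minimal $G$-AF relations on $Z$ with $M(S)=M(S')=M$, and let $K$ be a castle of both. Given $m$ and $\ep>0$, there are an equivariant homeomorphism $\beta$ and a castle $K^+$ of $S$ refining $K$ such that:
\begin{enumerate}
\item $\beta$ commutes with $K$, preserves every $\nu\in M$, and $d(\beta,\id)<\ep$;
\item $\beta(K^+)$ is a castle of $S'$;
\item a proportion at least $1-\ep$ of every $K^+$-class consists of whole $S_m$-classes.
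\end{enumerate}
\end{lemma}

\begin{proof}
Choose a castle $L$ of $S$ which refines $K$, contains $S_m$, and has classes more than $1/\ep$ times as large as any $K$-class. We will make each $K^+$-class an $L$-class with at most one $K$-class attached.

Restrict all the relations to the union of the bases of $K$. The restrictions of $S$ and $S'$ still have the same invariant measures. A homeomorphism of this union close enough to the identity preserves each base, and extends by the tower maps to a small homeomorphism commuting with $K$. So we may assume that $K$ is the diagonal.

Take a tower of $L$, with tower maps $\tau_1=\id,\tau_2,\ldots,\tau_k$ from its base, and a nonempty clopen subset $U$ of the base. Let $\eta>0$. We claim that there are a clopen set $W\subsetneq U$, with $\nu(\wt W)>\frac14\nu(\wt U)$ for all $\nu\in M$, and $S'$-bisections
\begin{equation}\label{claim}
\tau_i':\wt W\longrightarrow\tau_i'(\wt W)\subset\tau_i(\wt U\setminus\wt W),\qquad d(\tau_i',\tau_i)<\eta\qquad(2\leq i\leq k).
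\end{equation}

Choose a finite partition of unity $(\phi_j)$ on $\wt U$, by nonzero continuous functions, such that every $\tau_i(\operatorname{supp}\phi_j)$ has diameter less than $\eta$. Extend the $\phi_j$ by zero. By (F1), their means over the $S_n$-classes exceed some $\kappa>0$ for all large $n$. Cut $\wt U$ into finitely many pieces on which every right translate of every $\phi_j$ varies by less than $\kappa/100$. In an $S_n$-class $C$, select one third of the points in each piece, rounding down. For large $n$,
\[ \tfrac14\sum_{z\in C}\phi_j(zg)<\sum_{z\text{ selected}}\phi_j(zg)<\tfrac12\sum_{z\in C}\phi_j(zg)\qquad\text{for all $j$ and all }g\in G. \]
By (F3), we obtain a clopen set $W$ which gives such a selection in every class. Integration yields
\begin{equation}\label{third}
\tfrac14\int\phi_j\,d\nu<\int_{\wt W}\phi_j\,d\nu<\int_{\wt U\setminus\wt W}\phi_j\,d\nu\qquad(\nu\in M).
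\end{equation}

Fix $i\geq2$, and put $V=\tau_i(\wt U\setminus\wt W)$ and $\psi_j=\phi_j\circ\tau_i^{-1}$. The map $\tau_i$ preserves every measure in $M=M(S')$. So \eqref{third} and (F2), now applied to $S'$, show that for large $l$ every $S'_l$-class $C'$ satisfies
\[ \sum_{C'\cap\wt W}\phi_j<t_j:=\sum_{C'\cap V}\psi_j\qquad\text{for all }j. \]
The matrix with entries $\sum_j\phi_j(z)\psi_j(z')/t_j$, for $z\in C'\cap\wt W$ and $z'\in C'\cap V$, has row sums $1$ and column sums at most $1$. An entry vanishes unless $d(\tau_iz,z')<\eta$. Hall's theorem gives an injection $z\mapsto z'$ along nonzero entries, and (F3) gives $\tau_i'$. This proves the claim.

Exchange $\tau_iz$ with $\tau_i'z$ for all $z\in\wt W$ and $i\geq2$. By \eqref{claim} this defines an equivariant involution. It moves points by less than $\eta$, preserves each $\nu\in M$, and is supported in the part of the tower over $U$. Replace $S'$ by its image under this involution. The part of the tower over $W$ is now a tower of both relations.

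Start with $U$ a whole base. Repeat the construction with $U\setminus W$ in place of $U$, and so on, in every tower of $L$. Use values of $\eta$ whose total sum is less than $\ep/2$. The common towers already obtained are not disturbed. After $r$ rounds they cover all of $X$ except a clopen set $E$ with $\|E\|\leq(3/4)^r$.

It remains to attach $E$. Let $W_1$ be the first set $W$ obtained, with tower maps $\tau_i$. Choose disjoint nonempty clopen sets $O,O'$ in a very small ball in $W_1$. Just after the first involution, take $\delta$ from Lemma \ref{move} for both $(S,O)$ and $(S',O')$, with a very small tolerance on the angle. This $\delta$ remains valid for the later versions of $S'$: the later involutions fix $\wt W_1$ pointwise and preserve the measures, and the lemma allows any prescribed angle. Stop when $\|E\|<\delta$. There are then an $S$-bisection $\alpha$ from $\wt E$ into $\wt O$ and an $S'$-bisection $\alpha'$ from $\wt E$ into $\wt{O'}$, both with angle near $1$.

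Exchange $\tau_i\alpha z$ with $\tau_i\alpha'z$ for all $i$ and all $z\in\wt E$. With the choices above small enough, this involution moves points by less than $\ep/2$. It preserves the measures, commutes with the common towers, and conjugates $\alpha$ to $\alpha'$. Let $K^+$ be a castle for the relation generated by the common towers and $\alpha$, and let $\beta$ be the product of all the involutions.
\end{proof}

\begin{theorem}\label{AFclass}
Two minimal $G$-AF relations $S$ and $S'$ are isomorphic if and only if an equivariant homeomorphism carries $M(S)$ onto $M(S')$.
\end{theorem}

\begin{proof}
Necessity is clear. Let $h_0$ be such a homeomorphism, and let $K_0$ be the castle with one level. Suppose $h_n$ matches the measures, $K_n$ is a castle of $S$, and $h_n(K_n)$ is a castle of $S'$. For even $n$, apply Lemma \ref{step} to $S$ and $h_n^{-1}(S')$ with $m=n$, and put $h_{n+1}=h_n\beta$ and $K_{n+1}=K^+$. For odd $n$, exchange the roles of the two sides. Choose the tolerances $\ep_n\to0$ so that $h_n$ and $h_n^{-1}$ converge uniformly. The limit $h$ is an equivariant homeomorphism, and $h\tau h^{-1}=h_n\tau h_n^{-1}$ for the tower maps of $K_n$. Identify the spaces by $h$. Every $K_n$ is then a castle of both $S$ and $S'$.

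The $G$-AF relation $P=\bigcup K_n$ is minimal, since each of its classes contains $S_m$-classes for every $m$. Let $Y_m$ be the set of points whose $\bar S_m$-class or $\bar S_m'$-class is not contained in their $\bar P$-class. It is the intersection of the corresponding clopen sets for the $K_n$. By Lemma \ref{step}(iii), it is thin for $P$.

Fix $p\in X$. Using Lemma \ref{move} for $P$, move $Y_m$ by a bisection into the ball $B(p,1/m)$. These images together with $p$ form a closed $P$-thin set $Y$. Two points which are equivalent for $S$ or $S'$, but not for $P$, both lie over some $Y_m$. Hence $S=P\vee(S|Y)$ and $S'=P\vee(S'|Y)$. So $P$ is a core of both, and $S\cong P\cong S'$ by Theorem \ref{absorption}.
\end{proof}

For the circle, the hypothesis of equivariance can essentially be dropped.

\begin{lemma}\label{circle}
Let $S$ and $S'$ be minimal $\T$-AF relations. If a homeomorphism $h$ carries $M(S)$ onto $M(S')$, then there is one which also satisfies $h(z+t)=h(z)\pm t$ for all $z$ and all $t\in\T$, with a fixed sign.
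\end{lemma}

\begin{proof}
The map $h$ sends circles to circles, and so induces a homeomorphism $\bar h$ of the Cantor sets. If all measures on both sides are rotation invariant, use $\bar h\times\id$.

Otherwise, by symmetry, suppose that an ergodic $\nu\in M(S)$ is not rotation invariant. Let $\nu_x$ be its conditional measures on the circles. On an invariant conull set, $\nu_y$ is the rotation of $\nu_x$ by $c(y,x)$. For some $k\geq1$ the coefficient $\int e^{ik\theta}d\nu_x(\theta)$ is nonzero with positive probability, hence almost everywhere. If $v(x)$ is its argument, then $k\theta-v(x)$ is an $S$-invariant function on the circles over an invariant conull set. This function is $\nu$-almost everywhere constant, so the $\nu_x$ are atomic.

The ergodic measure $h_\ast\nu$ then has atomic conditional measures, and is not rotation invariant either. Let $F(x',\theta')=k'\theta'-v'(x')$ be the invariant function obtained from it in the same way. For each $t$, the image of $\nu$ under $z\mapsto h(z+t)$ is ergodic for $S'$ and has the same projection to the Cantor set as $h_\ast\nu$. So $F(h(z+t))$ is $\nu$-almost everywhere constant. Subtracting the case $t=0$ gives
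\[ k'\bigl(h(z+t)-h(z)\bigr)=\chi(t) \]
for almost every $z$, where the difference is taken along the circle. The left side is continuous and $\nu$ has full support, so this holds for every $z$. Thus $\chi$ is a continuous homomorphism. Since $h$ has degree $\pm1$ on a circle, $\chi(t)=\pm k't$. Continuity in $t$ now gives $h(z+t)=h(z)\pm t$.
\end{proof}

The symmetric tilings will be accounted for by the following construction.

\begin{definition}
Let $S$ be a minimal $\T$-AF relation, $E$ a sparse set, and $k:E\to\{2,3,\ldots\}$ an upper semicontinuous function. The \emph{folded relation} $S(E,k)$ is generated by $S$ and the pairs
\[ (x,\theta)\sim(x,\theta+2\pi/k(x)),\qquad x\in E,\ \theta\in\T. \]
\end{definition}

\begin{lemma}\label{fold}
If $k^{-1}(n)$ and $(k')^{-1}(n)$ have the same cardinality for every $n$, then $S(E,k)\cong S(E',k')$.
\end{lemma}

\begin{proof}
Each level set is locally closed, so it is a countable disjoint union of compact sets. Each of these is countable, or is the disjoint union of a Cantor set and a countable set. A Cantor set can itself be partitioned into $\aleph_0$ Cantor sets and $\aleph_0$ points. So every uncountable level set has such a partition. It follows that there are countable partitions $E=\bigsqcup C_j$ and $E'=\bigsqcup C_j'$ into compact sets, with $C_j$ homeomorphic to $C_j'$ and with $k$ and $k'$ taking the same constant value on them.

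Choose $p$ outside the saturation of $E\cup E'$, and disjoint nonempty clopen sets $O_j\not\ni p$ converging to $p$. By Lemma \ref{move}, move both $C_j$ and $C_j'$ into $O_j$ by bisections. Adjoining $p$ gives two sparse sets, and a homeomorphism between them which matches the moved pieces. Extend its product with the identity of $\T$ by Proposition \ref{extend}. Folding a circle has the same effect as folding an $\bar S$-equivalent circle, so the extension carries $S(E,k)$ onto $S(E',k')$.
\end{proof}

\section{THE ORBIT STRUCTURE OF A TILING}\label{tilings}

We return to a hull $\Omega$ satisfying the assumptions of Section \ref{defs}. Consider a rule assigning to each tiling a set of tiles, a partition into bounded cells, or a map of the tiles with bounded displacement. The rule is \emph{local} if it commutes with $\Gamma$ and its value at a tile depends only on the patch within a fixed radius. The local sets of tiles are those specified by a clopen set of types.

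\begin{lemma}\label{markers}
Let $x\in X$ and $r>0$. Suppose that, in the marked tiling $x$, at most $m$ tiles within distance $r$ of the marked tile have type $x$. Then $x$ has a clopen neighbourhood $V$ such that at most $m$ tiles with type in $V$ lie within distance $r$ of any tile with type in $V$. The hypothesis always holds with $m=m_0$.
\end{lemma}

\begin{proof}
Take $V$ so small that its tilings share the patch of radius $r$. Moving the mark to a tile of this patch defines a continuous map $V\to X$. At most $m$ of these maps fix $x$. Shrink $V$ until the others move $V$ off itself.
\end{proof}

A \emph{hierarchy} is a sequence of local maps $g_n$ of the tiles, with the fibres of $g_n$ contained in fibres of $g_{n+1}$, which has the following property. For every $\ell$, the proportion of tiles in a fibre of $g_n$ that lie within distance $\ell$ of a tile outside it tends uniformly to zero. The \emph{relation of the hierarchy} joins $t$ and $t'$ when $g_n(t)=g_n(t')$ for some $n$.

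\begin{proposition}\label{core}
Hierarchies exist, and the relation $S$ of any hierarchy is a core of $R_{punc}$.
\end{proposition}

\begin{proof}
Put $g_0=\id$, and suppose $g_{n-1}$ has displacement at most $e$. For any $r$, the hypothesis of Lemma \ref{markers} holds with $m=1$ if the marked tile is far from the centre of symmetry, or if there is no such centre. This gives a local $r$-separated set of tiles, which is uniformly relatively dense by minimality. Let $v(t)$ be the tile of this set nearest to $t$, breaking ties lexicographically in the coordinate frame of $t$. Put $g_n=v\circ g_{n-1}$.

A fibre of $g_n$ agrees with a Voronoi cell outside the $e$-neighbourhood of the boundary of the cell. The cell is convex and contains a disc of radius $r/2$. So the $(e+n)$-neighbourhood of its boundary has relative area $O((e+n)/r)$. The punctures form a Delone set, so taking $r$ large at each stage gives a hierarchy.

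Now take any hierarchy. The fibres of $g_n$ are the classes of a castle. The tower of $t$ is given by the congruence class of a large marked patch about $g_n(t)$, and its level by the position of $t$ in this patch. Hence $S$ is $\T$-AF. Its classes contain arbitrarily large balls of tiles, so it is minimal. Let $Y$ be the set of types of tiles that touch a tile outside their $S$-class. It is an intersection of clopen sets whose proportions in the fibres of $g_n$ tend uniformly to zero. So it is thin for $S$. Pairs of touching tiles generate $R_{punc}$, and therefore $R_{punc}=S\vee(R_{punc}|Y)$.
\end{proof}

A hierarchy may keep two adjacent tiles apart forever. To obtain a coding we use partitions which are not nested.

\begin{lemma}\label{partitions}
There are local partitions $\mathcal P_n$ such that any two tiles of a tiling lie in the same cell of $\mathcal P_n$ for all large $n$.
\end{lemma}

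\begin{proof}
An $r$-component of a set of tiles is a class under chains in the set with steps at most $r$. We first find a number $q$ such that, for every $r$, the tiles are covered by local sets $A^1,\ldots,A^q$ whose $r$-components have diameter at most $(3m_0+2)r$.

Partition $X$ into finitely many clopen sets $V_j$ satisfying the conclusion of Lemma \ref{markers} with $m=m_0$ and radius $3m_0r$. Let $N_j$ consist of the tiles with type in $V_j$ at distance greater than $r$ from $N_1\cup\cdots\cup N_{j-1}$. Every tile is within $r$ of $N=\bigcup N_j$, and a set of diameter at most $r$ contains at most $m_0$ tiles of $N$. So a ball of radius $3r$ contains at most $q$ tiles of $N$, with $q$ independent of $r$.

Colour $N_1,N_2,\ldots$ in turn. Give each tile the least colour not used within distance $3r$ at an earlier turn. This takes at most $q$ colours. A $3r$-component of one colour lies in a single $N_j$, and so has at most $m_0$ tiles. Let $A^i$ be the set of tiles within $r$ of colour $i$.

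Now take such covers $A_n^i$ for increasing radii $r_n$. Put $D_n=(3m_0+3)r_n$ and $e_n=\sum_{l<n}D_l$, and require $r_n>3(2e_n+n)$. An \emph{$(n,i)$-block} is the set of tiles within $r_n/3$ of an $r_n$-component of $A_n^i$. For fixed $(n,i)$, the blocks have diameter at most $D_n$ and are more than $r_n/3$ apart. Define $U_n^i$ by starting with $A_n^i$ and then, for $l=n-1,\ldots,1$ in this order, adding all $(l,i)$-blocks that meet the current set. The result lies within $e_n$ of $A_n^i$.

Suppose $t,t'$ are at distance at most $l$ and $U_l^i$ contains exactly one of them. Both are within $e_l+l$ of a component of $A_l^i$. Its block contains every tile within $e_l$ of $t$ or $t'$. Consider the construction of $U_n^i$ for $n>l$. If this block is added, then $t,t'\in U_n^i$. If it is not, the current set misses it, and the remaining additions reach at most $e_l$ further, so $t,t'\notin U_n^i$. Thus any two tiles are separated by only finitely many of the sets $U_n^i$.

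To define the cell of $t$ in $\mathcal P_n$, record the least $i$ with $t\in U_n^i$ and the $(n,i)$-block containing $t$. For any two tiles these data eventually agree.
\end{proof}

A local rule cannot choose a tile in a symmetric cell, so Lemma \ref{criterion} does not apply directly. We pass to a subrelation which divides each symmetric tiling into fundamental domains.

\begin{proposition}\label{flat}
There is a coded $\T$-relation $R^\flat\subset R_{punc}$ with $\bar R^\flat=\bar R_{punc}$.
\end{proposition}

\begin{proof}
Keep the partitions and the bounds $D_n$ above. Choose increasing radii $\rho_n>8D_{n+1}$ such that no nonzero translation of length at most $8D_{n+1}$ carries all tiles within $\rho_n-8D_{n+1}$ of a tile to tiles of the same tiling. This is possible, since otherwise finite local complexity and compactness would give a periodic tiling.

For a cell $C$ of $\mathcal P_n$, let $P(C)$ be the patch of tiles within $\rho_n$ of $C$. Let $H(C)$ be the subgroup of $\Gamma$ preserving both $C$ and $P(C)$. It fixes the centroid of the punctures of $C$, and it acts freely on $P(C)$. For each congruence class of pairs $(C,P(C))$, choose an $H(C)$-equivariant map $\phi_C$ from $P(C)$ onto a single $H(C)$-orbit in $C$. Equivariance makes its transport by congruences unambiguous. Write $C_n(t)$ for the cell of $t$, and define local maps
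\[ f_0(t)=t,\qquad f_n(t)=\phi_{C_n(t)}\bigl(f_{n-1}(t)\bigr). \]
Let $R^\flat$ join two tiles $t,t'$ of a tiling when $f_n(t)=f_n(t')$ for all large $n$.

To prove $\bar R^\flat=\bar R_{punc}$, fix tiles $t,t'$ of $T$. We must find $\sigma\in\Sym(T)$ with $(\sigma t,t')\in R^\flat$. Choose $N$ such that $t'$ and the whole $\Sym(T)$-orbit of $t$ lie in one cell $C_n$ for each $n\geq N$. Then
\[ f_n(t')=\sigma_nf_n(t)\qquad\text{for some }\sigma_n\in H(C_n). \]
It is enough to find one $n\geq N$ with $\sigma_n\in\Sym(T)$. Indeed, then $f_n(t')=f_n(\sigma_nt)$, and the recursion preserves this equality.

We may therefore suppose that all the $\sigma_n$ are nontrivial rotations. Each of $\sigma_n^{\pm1}$ and $\sigma_{n+1}^{\pm1}$ moves $t$ by at most $2D_{n+1}$, and carries the tiles within $\rho_n$ of $t$ to tiles of $T$. The commutator of $\sigma_n$ and $\sigma_{n+1}$ is a translation, and by the choice of $\rho_n$ it is zero. So all the $\sigma_n$ have the same centre. Only finitely many rotations about that centre carry $t$ to a tile of $T$. One of them occurs for infinitely many $n$, and since $\rho_n\to\infty$ it belongs to $\Sym(T)$.

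Next we give the coding. If $t$ has type $x$, put $b_n(x)=\angle f_n(t)-\angle t$. Let $u_n(x)$ be the congruence class of the patch of radius $2D_n$ about $f_n(t)$, with the ordered pair $f_n(t),f_{n-1}(t)$ marked. Then $b_{n-1}-b_n$ is determined by $u_n$. For $R^\flat$-equivalent tiles, the symbols and the angles $\angle f_n(t)$ eventually agree.

Conversely, suppose the symbols of $t\in T$ and $t'\in T'$ agree for $n>N$. Tiles have no symmetries, and consecutive patches share a marked tile. So all the witnessing congruences equal one $\gamma\in\Gamma$. The patches exhaust the tilings, so $\gamma T=T'$ and $f_n(\gamma t)=f_n(t')$ for $n\geq N$. If also $\angle f_n(t)=\angle f_n(t')$ for large $n$, then $\gamma$ is a translation, and the two points are $R^\flat$-equivalent. Taking $N=0$ shows that the symbols separate points.
\end{proof}

\begin{theorem}\label{structure}
Let $S$ be the relation of any hierarchy on $\Omega$. Then $R_{punc}\cong S(E,k)$ for some $E$ and $k$ with $|k^{-1}(n)|=s_n(\Omega)$ for all $n\geq2$.
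\end{theorem}

\begin{proof}
Order $X$ by embedding it in $\R$. From each congruence class of symmetric tilings, select the least type of a tile containing the centre. Let $E_0$ be the set of selected types and let $k_0$ give the orders of their symmetry groups.

Suppose $x_i\in E_0$ converge to $x$, and put the marked tiles in standard position. By finite local complexity we may pass to a subsequence along which the symmetry group and the tiles containing its centre are constant. The limit has all these symmetries, and hence the same centre. The inequalities between types persist in the limit. So $E_0$ is closed and $k_0$ is upper semicontinuous.

Split $S$ along the thin set $Y$ of Proposition \ref{core}, obtaining $S'$. Then $R_{punc}=S'\vee(R_{punc}|Y)$. Put $R^\circ=S'\vee(R^\flat|Y)$. By Theorem \ref{absorption}, $R^\circ\cong S'\cong S$. By Proposition \ref{flat}, $R^\circ\subset R_{punc}$ and $\bar R^\circ=\bar R_{punc}$. Hence $R_{punc}$ is generated by $R^\circ$ and those of its pairs which lie on one circle. Each nontrivial such pair can be transported by $R^\circ$ to a circle over $E_0$, where its points differ by a multiple of $2\pi/k_0$. The set $E_0$ meets each $\bar R^\circ$-class at most once. An isomorphism from $R^\circ$ to $S$ therefore carries $R_{punc}$ onto the required folded relation.
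\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Omega$ and $\Omega'$ satisfy the assumptions of Section \ref{defs}. Then $R_{punc}$ and $R'_{punc}$ are orbit equivalent if and only if both of the following hold:
\begin{enumerate}
\item some homeomorphism $\Omega_{punc}\to\Omega'_{punc}$ carries $M(R_{punc})$ onto $M(R'_{punc})$;
\item $s_n(\Omega)=s_n(\Omega')$ for all $n\geq2$.
\end{enumerate}
Moreover, $R_{punc}$ is the orbit relation of a homeomorphism if and only if no tiling in $\Omega$ has a nontrivial symmetry in $\Gamma$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{necessary}. Assume (i) and (ii), and choose hierarchies with relations $S$ and $S'$. These are cores, so they have the same invariant measures as the tiling relations. By Lemma \ref{circle} we may take the homeomorphism in (i) to be equivariant, after replacing $\Omega'$ by its mirror image if necessary. This replacement reverses the circle coordinate and changes neither the orbit equivalence class nor the $s_n$. Theorem \ref{AFclass} gives $S\cong S'$. By Theorem \ref{structure}, both tiling relations are isomorphic to folds of $S$, and Lemma \ref{fold} identifies these folds.

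If all the $s_n$ vanish, then $R_{punc}\cong S$ and Proposition \ref{Zaction} applies. Conversely, a homeomorphism generating $R_{punc}$ permutes the circles and induces a minimal homeomorphism of $X$. The latter has no periodic points, so no class meets a circle twice.
\end{proof}

In the absence of symmetries, neither the dimension nor the fibre matters. In (ii) below, tiles are punctured polyhedra and congruence refers to the orientation preserving isometries of $\R^d$.

\begin{theorem}\label{higher}
Let $R$ be a minimal $G$-relation which is either
\begin{enumerate}
\item a skew product over a free action of $\Z^d$ on a Cantor set, or
\item translational equivalence on the punctured hull of a rotation invariant hull in $\R^d$, of finite local complexity up to congruence, in which no tiling has a nontrivial symmetry, with $G=SO(d)$.
\end{enumerate}
Then $R$ is isomorphic to a $G$-AF relation. If $G$ is connected, it is the orbit relation of a homeomorphism. Two such relations with the same fibre $G$ are isomorphic if and only if an equivariant homeomorphism matches their invariant measures.
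\end{theorem}

\begin{proof}
In both cases $R$ is a skew product over an \'etale relation, and its classes are Delone sets in $\R^d$. In case (i), regard each orbit as a tiling by unit cubes, each labelled by its point of $X$, and call a translation invariant rule local when it depends on the label in a locally constant way. The proofs of Lemma \ref{markers}, Proposition \ref{core} and Lemma \ref{partitions} apply with $m_0=1$; only the constants depend on $d$. Thus $R$ has a core $S$.

Order $X$ as before, and let $f_n(t)$ be the tile of least type in the $\mathcal P_n$-cell of $t$. Distinct tiles now have distinct types, so this rule is local. Lemma \ref{criterion} shows that $R$ is coded, and hence $R\cong S$. Apply Proposition \ref{Zaction} and Theorem \ref{AFclass}.
\end{proof}

For example, the products of a fixed odometer with any two irrational rotations of the circle are orbit equivalent, since both are minimal and have Haar measure as their only invariant measure.

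\section{SUBSTITUTIONS AND THE PINWHEEL TILING}

Suppose now that $\Omega$ comes from a primitive substitution $\omega$ which is a homeomorphism of $\Omega$, as in \cite[Section 4]{Whi}. Every tiling is then grouped into supertiles of level $n$ by a local rule. Let $R_\omega\subset R_{punc}$ join two tiles when they lie in a common supertile. The $\AT$-algebra of \cite{Whi} is generated by the angle function and the tower maps between tiles of a supertile. Together with $C(\Omega_{punc})$ it generates $C^\ast(R_\omega)$.

The hull is uniquely ergodic \cite{FR}. Writing $\nu$ for the measure in $M(R_{punc})$, define the \emph{frequency group}
\[ \mathcal F(\Omega)=\Bigl\{\int f\,d\nu:f\in C(\Omega_{punc},\Z)\Bigr\}\subset\R. \]
It is generated by the frequencies per tile of the congruence classes of marked patches.

\begin{theorem}\label{substitution}
For a substitution hull as above, the number $s=\sum_{n\geq2}s_n(\Omega)$ is finite. The relation $R_{punc}$ is orbit equivalent to the relation obtained from $R_\omega$ by folding any $s$ mutually inequivalent circles, $s_n$ of them to order $n$. Two substitution hulls have orbit equivalent tiling relations if and only if they have the same frequency group and the same numbers $s_n$.
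\end{theorem}

\begin{proof}
Take finitely many non-congruent symmetric tilings, centred at the origin. Their images under $\omega^{-l}$ are also symmetric about the origin. For large $l$, the patches of tiles containing the origin in these images are non-congruent, because they determine large balls in the original tilings. Finite local complexity therefore bounds $s$.

Choose one tile in each kind of supertile of level $n$, and let $g_n$ send the whole supertile to it. Supertiles are dilations of finitely many polygons, so this is a hierarchy, with relation $R_\omega$. The second claim follows from Theorem \ref{structure} and Lemma \ref{fold}.

By uniqueness, $\nu$ is the product of Haar measure with a measure $\mu$ on $X$, and $\mu$ is the only invariant measure of the minimal AF relation $\bar R_\omega$. Two uniquely ergodic minimal AF relations on Cantor sets are orbit equivalent when their measures take the same group of values on integer valued continuous functions \cite[Theorem 2.3]{GPS1}. So equality of frequency groups gives a homeomorphism matching $\mu$ and $\mu'$, and hence one matching $\nu$ and $\nu'$. The converse is immediate. Now apply Theorem \ref{main}.
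\end{proof}

The pinwheel hull contains exactly six tilings with a rotational symmetry, up to congruence, and each has symmetry group of order two \cite[Section 7]{BDHS}. See also \cite{Mou}, where its patch frequencies are studied. Theorems \ref{main} and \ref{substitution} give the following.

\begin{theorem}
For the Pinwheel Tiling, $R_{punc}$ is orbit equivalent to the relation generated by $R_\omega$ and the antipodal maps of six circles, no two of which meet a common $R_\omega$-class. It is not orbit equivalent to $R_\omega$, although the two relations agree almost everywhere, and it is not the orbit relation of any homeomorphism.
\end{theorem}

Thus all the gluing of infinite supertiles can be undone by a homeomorphism of the punctured hull, except for the half-turns of six tilings.

Three questions remain. Which frequency groups and numbers $s_n$ occur together for substitution tilings? What replaces the $s_n$ in dimension three, where a symmetry may fix a whole line? Is there a stronger form of orbit equivalence which, as in \cite{GPS1}, is equivalent to isomorphism of the algebras $C^\ast(R_{punc})$?

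\end{document}
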